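\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Ein}{E^{\mathrm{ineq}}}
\newcommand{\Eor}{E^{\mathrm{ord}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\wt}{wt}
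\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Inequivalent Factorizations of Permutations\\ with Any Number of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count transitive factorizations of a permutation into cycles of prescribed lengths, up to commutation of
adjacent disjoint factors. In the minimal case, Irving found the generating series for permutations with two
cycles. Berkolaiko and Irving reached three cycles, and four when the factors are transpositions. We give a
closed formula for any number $m$ of cycles. It is a sum over the labelled trees on $m$ vertices, in which
every edge carries Irving's two-cycle series. Ordered factorizations obey a formula of the same shape, and
both follow from one theorem on products of central elements of the group algebra. We then drop the
minimality condition. In every genus we obtain a finite formula for the generating series and prove a
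rationality theorem. For transposition factors we express the asymptotics through intersection numbers on the
moduli space of curves.
\end{abstract}

\section{Introduction}

We first fix some notation. Put $[m]=\{1,\ldots,m\}$, and let $\ell(\pi)$ be the number of cycles of a
permutation $\pi\in\Sym{n}$, fixed points included. We say $\pi$ has \emph{type}
$\alpha=(\alpha_1,\ldots,\alpha_m)$ if these are its cycle lengths in some order. For a vector $\nu$ of
nonnegative integers, $|\nu|=\sum\nu_i$, $\nu!=\prod\nu_i!$ and $\bx^\nu=\prod x_i^{\nu_i}$. For a set $I$ of
indices, $\bx_I=(x_i)_{i\in I}$. A monomial in square brackets denotes coefficient extraction. Throughout,
$\bq=(q_2,q_3,\ldots)$ is a vector of indeterminates, and
\[
 V(z)=\sum_{k\ge2}q_k\frac{z^k}{k},\qquad Q(z)=V'(z),\qquad P(z)=1-Q(z)-2zQ'(z).
\]

\subsection{Transitive Factorizations into Cycles}

A factorization $\pi=\sigma_r\cdots\sigma_1$ in $\Sym{n}$ is \textbf{transitive} if its factors generate a
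transitive subgroup. The Riemann--Hurwitz formula then gives
\begin{equation}\label{eq:genus}
 \sum_{j=1}^r\bigl(n-\ell(\sigma_j)\bigr)=n+\ell(\pi)-2+2g
\end{equation}
for an integer $g\ge0$, the \textbf{genus}. Factorizations of genus $0$ are \textbf{minimal transitive}. A
\textbf{cycle factorization} is a transitive factorization in which each factor is a single cycle of length
at least two. Its \textbf{cycle index} is $\bi=(i_2,i_3,\ldots)$, where $i_k$ factors are $k$-cycles.

Let $H^g_\alpha(\bi)$ be the number of genus $g$ cycle factorizations, with cycle index $\bi$, of a fixed
permutation of type $\alpha$. Set
\begin{equation}\label{eq:Psi}
 \Psi_{g,m}(\bx)=\sum_{\alpha_1,\ldots,\alpha_m\ge1}\ \sum_{\bi}H^g_\alpha(\bi)\,
 \frac{\bq^{\bi}}{|\bi|!}\,\frac{\bx^\alpha}{\alpha_1\cdots\alpha_m}.
\end{equation}
For transposition factors these numbers go back to Hurwitz, and the ELSV formula~\cite{elsv} expresses them
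as Hodge integrals. Goulden and Jackson~\cite{gj} computed $\Psi_{0,m}$ for $m\le3$ when all factors have the
same length. For arbitrary cycle index, Springer~\cite{springer} treated $m=1$ and Irving~\cite{irving}
treated $m=2$. The answers are expressed through the series $w=w(x)$ defined by
\begin{equation}\label{eq:w}
 w=xe^{Q(w)}.
\end{equation}
In genus $0$ one may replace cycles by completed cycles. Hence the formulas of Bychkov, Dunin-Barkowski,
Kazarian and Shadrin~\cite{bdks} for hypergeometric tau functions now cover $\Psi_{0,m}$ for every $m$.

\subsection{Commutation Classes}

Two cycle factorizations are \textbf{equivalent} if they are connected by a sequence of exchanges of adjacent
factors with disjoint supports. Let $\tH^g_\alpha(\bi)$ be the number of classes among the factorizations
counted by $H^g_\alpha(\bi)$, and set
\begin{equation}\label{eq:tPsi}
 \tPsi_{g,m}(\bx)=\sum_{\alpha_1,\ldots,\alpha_m\ge1}\ \sum_{\bi}\tH^g_\alpha(\bi)\,
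 \bq^{\bi}\,\frac{\bx^\alpha}{\alpha_1\cdots\alpha_m}.
\end{equation}
(The variable that marks the number of factors in~\cite{irving} is recovered by rescaling $\bq$.)

Much less is known about these series. Eidswick~\cite{eidswick} and Longyear~\cite{longyear} counted the
classes of minimal factorizations of a full cycle into transpositions, and Springer~\cite{springer} allowed
any cycle index. His result says that $\tilde w=\frac{d}{dx}\tPsi_{0,1}$ is the solution of
\begin{equation}\label{eq:tw}
 \tilde w=1+\tilde w\,Q(x\tilde w^2).
\end{equation}
Goulden, Jackson and Latour~\cite{gjl} settled $m=2$ for transpositions. Irving~\cite{irving} proved, for any
cycle index, that
\begin{equation}\label{eq:irving}
 \tPsi_{0,2}=\log\frac{(x_1\tilde w_1-x_2\tilde w_2)^2}{(x_1-x_2)(x_1\tilde w_1^2-x_2\tilde w_2^2)},
 \qquad \tilde w_i=\tilde w(x_i).
\end{equation}
The strongest results we know of are those of Berkolaiko and Irving~\cite{bi}. They found $\tPsi_{0,3}$, and
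also $\tPsi_{0,4}$ for transpositions, and they left open the problem of finding a form valid for all $m$.
They also observed a close resemblance between the ordered and inequivalent series, and announced work of
Chapuy and Irving toward explaining it. We know of no published account of that work, nor of any evaluation
of $\tPsi_{g,m}$ with $g>0$.

\subsection{Statement of Results and Outline}

Our genus $0$ formulas are sums over trees. Let $w_1,\ldots,w_m$ be variables independent of
$x_1,\ldots,x_m$. Write $\partial_i=\partial/\partial w_i$ and $\partial_J=\prod_{i\in J}\partial_i$. Regard a
tree $T$ on $[m]$ as a set of two-element subsets, let $d_i$ be the degree of $i$, and let
$T^\circ=\{i:d_i\ge2\}$. Given functions $\rho_i$ of $(x_i,w_i)$ and $B_I$ of $(x_i,w_i)_{i\in I}$, the
\textbf{weight} of $T$ is
\begin{equation}\label{eq:wt}
 \wt(T)=\Bigl(\prod_{i\in T^\circ}(\rho_i\partial_i)^{d_i-2}\Bigr)
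 \Bigl(\prod_{i\in T^\circ}\rho_i\cdot\prod_{I\in T}\partial_{I\cap T^\circ}B_I\Bigr).
\end{equation}

\begin{thm}\label{thm:ineq}
Let
\[
 \rho_i=\frac{1}{2x_iP(x_iw_i^2)},\qquad
 B_{ij}=\log\frac{(x_iw_i-x_jw_j)^2}{(x_i-x_j)(x_iw_i^2-x_jw_j^2)}.
\]
Then for every $m\ge2$,
\[
 \tPsi_{0,m}=\sum_T\wt(T)\Big|_{w_i=\tilde w(x_i)},
\]
where $T$ runs over the trees on $[m]$.
\end{thm}

This is an identity in $\Q(\bx)[[\bq]]$. Single weights have poles at $x_i=x_j$, which cancel in the sum.

\begin{exmp}
For $m=2$ we recover~\eqref{eq:irving}. For $m=3$ we get $\sum_i\rho_i\prod_{j\ne i}\partial_iB_{ij}$, where
\[
 \partial_iB_{ij}=\frac{2x_ix_jw_j(w_i-w_j)}{(x_iw_i-x_jw_j)(x_iw_i^2-x_jw_j^2)}.
\]
Using $1/\tilde w=1-Q(x\tilde w^2)$, this becomes the three-cycle formula of~\cite{bi}. The first new case is
\[
 \tPsi_{0,4}=\sum_{i=1}^4\rho_i\partial_i\Bigl(\rho_i\prod_{j\ne i}\partial_iB_{ij}\Bigr)
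 +\sum\rho_i\rho_j\,(\partial_iB_{hi})(\partial_i\partial_jB_{ij})(\partial_jB_{jk})
\]
at $w_i=\tilde w(x_i)$, where the second sum is over the twelve paths $h,i,j,k$ on $[4]$. \qed
\end{exmp}

Ordered factorizations differ only in the choice of $\rho$ and $B$. In view of~\cite{bdks}, what is new in
the next theorem is the form of the answer, which accounts for the resemblance noticed in~\cite{bi}.

\begin{thm}\label{thm:ord}
Let
\[
 \rho_i=\frac{w_i}{1-w_iQ'(w_i)},\qquad
 B_{ij}=\log\frac{w_i-w_j}{x_i-x_j}+\frac{w_i\log(x_i/w_i)-w_j\log(x_j/w_j)}{w_i-w_j}.
\]
Then for every $m\ge2$ we have $\Psi_{0,m}=\sum_T\wt(T)|_{w_i=w(x_i)}$, summed over the trees on $[m]$.
\end{thm}

Here $\partial_iB_{ij}$ evaluates to $w_j(Q(w_i)-Q(w_j))/(w_i-w_j)^2$, so the case $m=3$ is the formula for
$\Psi_{0,3}$ conjectured in~\cite{bi}.

For higher genus it is convenient to use $z=x\tilde w^2$ as the variable. By~\eqref{eq:tw}, we have $x=X(z)$
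and $x\tilde w=Y(z)$, where
\[
 X(z)=z(1-Q(z))^2,\qquad Y(z)=z(1-Q(z)).
\]

\begin{thm}\label{thm:genus}
Let $2g-2+m>0$ and $x_i=X(z_i)$. Then $\tPsi_{g,m}$ lies in the $\Q$-algebra $\cR_m$ generated by the $z_i$,
the $Q^{(k)}(z_i)$ for $k\ge0$, and the reciprocals of
\[
 z_i,\quad 1-Q(z_i),\quad Y'(z_i),\quad P(z_i),\quad z_i-z_j,\quad Y(z_i)-Y(z_j)\qquad(i\ne j).
\]
In particular, if the factors have bounded length, then $\tPsi_{g,m}$ is a rational function of $\bz$ and
$\bq$.
\end{thm}

The proof gives a finite formula for $\tPsi_{g,m}$ in terms of graphs. From it we derive asymptotics for
transposition factors. Let $\tH^g_\alpha$ be the number of inequivalent genus $g$ factorizations into
transpositions of a permutation of type $\alpha$. For $|d|=3g-3+m$, let
$\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g=\int_{\overline{\mathcal M}_{g,m}}\psi_1^{d_1}\cdots\psi_m^{d_m}$
be the Witten--Kontsevich intersection numbers.

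\begin{thm}\label{thm:asym}
Fix $g$ and $m$ with $2g-2+m>0$, and fix $\delta>0$. As $n=|\alpha|\to\infty$ with all $\alpha_i\ge\delta n$,
\[
 \tH^g_\alpha=\Bigl(\frac{243}{2}\Bigr)^{g-1+\frac m2}\Bigl(\frac{27}{4}\Bigr)^{n}
 \prod_{i=1}^m\sqrt{\frac{\alpha_i}{2\pi}}\;
 \Biggl(\sum_{|d|=3g-3+m}\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g\,\alpha^d
 +O\bigl(n^{3g-3+m-\frac12}\bigr)\Biggr).
\]
\end{thm}

Section~\ref{sec:prelim} encodes factorizations by central elements of the group algebra and collects two
lemmas on graphical expansions. In Section~\ref{sec:planar} we show that, in genus $0$, multiplying central
elements amounts to adding Legendre transforms. This is Theorem~\ref{thm:product}, from which
Theorems~\ref{thm:ineq} and~\ref{thm:ord} follow. It also handles factors of arbitrary type, and the coarser
equivalence in which any two commuting cycles may be exchanged (\S\ref{ssec:further}).
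Theorems~\ref{thm:genus} and~\ref{thm:asym} are proved in Section~\ref{sec:higher}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of Central Elements}

Let $\hbar$ be an indeterminate. A \textbf{family} is a sequence $E=(E_n)_{n\ge0}$ in which
$E_n=\sum_\pi E_n(\pi)\,\pi$ is central in the group algebra of $\Sym{n}$ over $\Q[\hbar][[\bq]]$. We require
that $E_0=1$, and that $E_n=1$ at $\bq=0$. Families form an abelian group under termwise multiplication, with
identity $\mathbf 1$. For $\bx=(x_1,\ldots,x_N)$ put
\[
 Z_E(\bx)=\sum_{n\ge0}\frac{1}{n!\,\hbar^n}\sum_{\pi\in\Sym{n}}E_n(\pi)\,p_\pi(\bx),
\]
where $p_\pi$ is the product of the power sums $p_k=\sum_ix_i^k$ over the cycle lengths $k$ of $\pi$. Let
$M_m$ consist of the terms of $\log Z_E(x_1,\ldots,x_m)$ divisible by $x_1\cdots x_m$. Then
\begin{equation}\label{eq:M}
 \log Z_E(\bx)=\sum_{\emptyset\ne I\subseteq[N]}M_{|I|}(\bx_I),\qquad
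 M_m=\sum_{I\subseteq[m]}(-1)^{m-|I|}\log Z_E(\bx_I).
\end{equation}
We call $E$ \textbf{admissible} if $\hbar^{2-m}M_m\in\Q[\bx,\hbar][[\bq]]$ for all $m\ge1$. Its
\textbf{planar series} are then $F_m=(\hbar^{2-m}M_m)|_{\hbar=0}$.

\begin{exmp}\label{ex:basic}
Let $c_k(\sigma)$ be the number of cycles of length $k$ in $\sigma$, and define the family $C[\bq]$ by
\[
 C[\bq]_n=\sum_{\sigma\in\Sym{n}}\sigma\prod_{k\ge2}(\hbar^{k-1}q_k)^{c_k(\sigma)}.
\]
The exponential formula gives $\hbar\log Z_{C[\bq]}=\sum_i(x_i+V(x_i))$. So $C[\bq]$ is admissible, with
$F_1=x+V(x)$ and $F_m=0$ for $m\ge2$. In particular, $\mathbf 1=C[0]$ has $F_1=x$. \qed
\end{exmp}

Let $\mathcal K_k$ be the sum of all $k$-cycles in $\Sym{n}$, and define
\[
 \Ein=C[-\bq]^{-1},\qquad \Eor_n=\exp\Bigl(\sum_{k\ge2}\hbar^{k-1}q_k\mathcal K_k\Bigr).
\]
The use of $\Ein$ is due to Berkolaiko and Irving~\cite[Theorem 3.1]{bi}. For a vector $\nu$ of positive
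integers, let $\bx^{[\nu]}$ be the list in which $x_i$ is repeated $\nu_i$ times.

\begin{lem}\label{lem:family}
The family $\Ein$ is admissible, with planar series $\tPsi_{0,m}$. Moreover,
\begin{equation}\label{eq:invert}
 \tPsi_{g,m}(\bx)=\sum_{\substack{\nu_1,\ldots,\nu_m\ge1\\ |\nu|\le m+2g}}
 \frac{(-1)^{|\nu|-m}}{\nu_1\cdots\nu_m}\,[\hbar^{2g-2+m}]\,M_{|\nu|}(\bx^{[\nu]}).
\end{equation}
The same statements hold for $\Eor$ and $\Psi_{g,m}$.
\end{lem}

\begin{proof}
Suppose certain pairs of distinct letters of a finite alphabet are allowed to commute. The Cartier--Foata
theorem~\cite{cf} says that the sum of all classes of words is the inverse of
$\sum_D(-1)^{|D|}\prod_{\sigma\in D}\sigma$, where $D$ runs over the sets of pairwise commuting letters. Take
the cycles of $\Sym{n}$ as letters, give a $k$-cycle the weight $\hbar^{k-1}q_k$, and let disjoint cycles
commute. Sets of disjoint cycles are the same as permutations. So $\Ein_n$ is the weighted sum of the
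products of all classes of words. Likewise $\Eor_n$ is the weighted sum over all words, with an extra factor
$1/r!$ for a word of length $r$.

A word is a shuffle of transitive words, one on each orbit of the group it generates. A class amounts to one
transitive class on each orbit. The exponential formula and~\eqref{eq:genus} therefore give
\[
 \log Z_{\Ein}=\sum_{g,m}\frac{\hbar^{2g-2+m}}{m!}\sum_{j_1,\ldots,j_m\in[N]}
 \tPsi_{g,m}(x_{j_1},\ldots,x_{j_m}),
\]
and similarly for $\Eor$. Define a linear map $\Phi$ on series divisible by $t_1\cdots t_m$ by
\[
 \Phi(\bt^\nu)=\sum_g\hbar^{2g-2+|\nu|}\,\tPsi_{g,|\nu|}(\bx^{[\nu]}).
\]
Then $M_m(\bx)=\Phi\bigl(\prod_i(e^{t_i}-1)\bigr)$. Since~\eqref{eq:genus} bounds $n$ and $g$ in terms of the
cycle index, the first claim follows. Repeating variables gives
$M_{|\nu|}(\bx^{[\nu]})=\Phi\bigl(\prod_i(e^{t_i}-1)^{\nu_i}\bigr)$. Now expand $\Phi(t_1\cdots t_m)$ using
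$t=\sum_{k\ge1}(-1)^{k-1}(e^t-1)^k/k$. As $M_{|\nu|}=O(\hbar^{|\nu|-2})$, this yields~\eqref{eq:invert}.
\end{proof}

\subsection{Critical Values and Hypertrees}

Let $G$ be a formal power series in some variables, centred at a base point, and in some parameters. Suppose
that when the parameters vanish, the base point is a critical point with invertible Hessian. By the formal
implicit function theorem, it extends uniquely to a critical point depending on the parameters. We write
$\crit G$ for the value of $G$ there. By the chain rule, for any parameter $\theta$,
\begin{equation}\label{eq:envelope}
 \frac{\partial}{\partial\theta}\crit G=\frac{\partial G}{\partial\theta}\quad\text{at the critical point.}
\end{equation}

An \textbf{edge} is a subset $I\subseteq[m]$ with $|I|\ge2$. A multiset $T$ of edges that connects $[m]$
satisfies $\sum_{I\in T}(|I|-1)\ge m-1$. Equality holds exactly when the incidence graph of vertices and edges
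is a tree, and $T$ is then a \textbf{hypertree}. Definition~\eqref{eq:wt} applies to hypertrees, with $d_i$
the number of edges containing $i$. We take a parameter $\theta_I$ for each edge and put
$\bth^T=\prod_{I\in T}\theta_I$.

\begin{lem}\label{lem:tree}
Let $m\ge2$ and $G=\sum_iA_i(w_i)+\sum_I\theta_IB_I(\mathbf w_I)$. Suppose that at the base point each $A_i'$
vanishes and each $A_i''$ is invertible, and put $\rho_i=-1/A_i''$. Then for every hypertree $T$ on $[m]$,
the coefficient $[\bth^T]\crit G$ equals $\wt(T)$ evaluated at the base point.
\end{lem}

\begin{proof}
Set $\theta_I=0$ for $I\notin T$. For $I\in T$, equation~\eqref{eq:envelope} shows that $[\theta_I]\crit G$ is
the value of $B_I$ at the critical point of $G|_{\theta_I=0}$. So both sides of the claim are linear in each
$B_I$ and involve only finitely many of its Taylor coefficients. We may thus assume
$B_I=\prod_{i\in I}f_{I,i}(w_i)$.

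Removing $I$ from $T$ leaves one component for each $i\in I$. Accordingly
$G|_{\theta_I=0}=\sum_{i\in I}G_i$, where the $G_i$ have disjoint sets of variables. With new parameters
$\eta_{I,i}$, equation~\eqref{eq:envelope} gives
\[
 [\theta_I]\crit G=\prod_{i\in I}[\eta_{I,i}]\crit\,(G_i+\eta_{I,i}f_{I,i}).
\]
Removing all the edges in turn, we obtain
\[
 [\bth^T]\crit G=\prod_{i=1}^m\Bigl[\prod_{I\ni i}\eta_{I,i}\Bigr]
 \crit\Bigl(A_i+\sum_{I\ni i}\eta_{I,i}f_{I,i}\Bigr).
\]

Each factor has the form $[\eta_1\cdots\eta_d]\crit(A+\sum_j\eta_jf_j)$. This equals
$[\eta_2\cdots\eta_d]f_1(w^*)$, where $w^*$ solves $-A'=\sum_{j\ge2}\eta_jf_j'$. For $d=1$ it is $f_1$ at the
base point. For $d\ge2$, use $s=-A'(w)$ as a coordinate, so that $\partial_s=\rho\,\partial_w$. Lagrange
inversion gives
\[
 [\eta_2\cdots\eta_d]f_1(w^*)=\partial_s^{\,d-2}\bigl(\rho f_1'f_2'\cdots f_d'\bigr)\big|_{s=0}.
\]
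The product of these factors is~\eqref{eq:wt}.
\end{proof}

\subsection{Potentials and Pruning}

The material here is the standard Feynman expansion (see~\cite{biz}, and~\cite{jkm} for the link between
trees and Legendre transforms). We prove the version we need.

Let $\cO$ be the ring of real analytic functions on the region $x_1>\cdots>x_N>0$. It contains $\log\Delta$,
where $\Delta=\prod_{i<j}(x_i-x_j)$. Functions are evaluated at formal perturbations of a point by Taylor
expansion. A \textbf{potential} is a series $S\in\cO[[\bq,\bth,\hbar]]$ that vanishes when
$\bq$, $\bth$ and $\hbar$ all vanish. We write $S=\sum_k\hbar^kS_k$. The exponential $e^{S/\hbar}$ lies in
$\cO((\hbar))[[\bq,\bth]]$ and determines $S$.

For $\varphi\in u^2\Q[[u]]$, define an operator on this ring by
\[
 (U_\varphi f)(\by)=\exp\Bigl(\frac1\hbar\sum_iy_i\,\varphi\Bigl(\hbar\frac{\partial}{\partial x_i}\Bigr)\Bigr)
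 f(\bx)\Big|_{\bx=\by}.
\]
It is a power series in $\hbar$ whose coefficients are differential operators with polynomial coefficients.

Consider connected bipartite multigraphs $\Gamma$ with black and white vertices, in which each black vertex
has degree at least two and carries an index in $[N]$. Edges inherit the index of their black end. A black
vertex of degree $d$ and index $i$ has weight $y_i\varphi^{(d)}(0)$. A white vertex whose edges have indices
$i_1,\ldots,i_d$ has weight $\partial^dS(\by)/\partial y_{i_1}\cdots\partial y_{i_d}$. Let $b(\Gamma)$ be the
first Betti number of $\Gamma$, and put
\[
 \cL_\varphi S=\sum_\Gamma\frac{\hbar^{b(\Gamma)}}{|\Aut\Gamma|}\prod(\text{vertex weights}).
\]
Only finitely many graphs have a given Betti number and a given number of white vertices, so $\cL_\varphi S$
is again a potential.

A mixed derivative of $e^{S/\hbar}$ is $e^{S/\hbar}$ times a sum over the set partitions of the derivatives,
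each block being applied to $S/\hbar$. Regard the blocks as white vertices and the terms of $\varphi$ as black
vertices. Every edge then carries $\hbar$ and every vertex carries $\hbar^{-1}$, so the exponential formula
gives
\begin{equation}\label{eq:UL}
 U_\varphi\,e^{S/\hbar}=e^{\cL_\varphi S/\hbar}.
\end{equation}
The graph sum shows two further properties.
\begin{itemize}
\item[(L1)] $\cL_\varphi$ commutes with replacing any $\theta_I$ by zero or by a positive power of $\hbar$.
\item[(L2)] If $S'$ and $S''$ depend on disjoint sets of the $x_i$, then
$\cL_\varphi(S'+S'')=\cL_\varphi S'+\cL_\varphi S''$.
\end{itemize}

\begin{lem}\label{lem:prune}
Let $(\bz,\bu)$ be the unique solution of
\[
 u_i=\frac{\partial S_0}{\partial z_i}(\bz),\qquad z_i=y_i\bigl(1+\varphi'(u_i)\bigr)
\]
that reduces to $(\by,0)$ when $\bq$ and $\bth$ vanish. Let $\Lambda=\operatorname{diag}(y_i\varphi''(u_i))$,
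and let $\Sigma$ be the Hessian of $S_0$ at $\bz$. Then
\begin{align*}
 (\cL_\varphi S)_0&=S_0(\bz)+\sum_i\bigl(y_i\varphi(u_i)-u_i(z_i-y_i)\bigr),\\
 (\cL_\varphi S)_1&=S_1(\bz)-\tfrac12\log\det(\Id-\Lambda\Sigma).
\end{align*}
For $l\ge1$, the coefficient $(\cL_\varphi S)_{l+1}$ is a finite sum over connected multigraphs, loops
allowed, whose vertices $v$ have degrees $d_v$ and \textbf{levels} $k_v\ge0$ satisfying
\begin{equation}\label{eq:stable}
 2k_v-2+d_v>0,\qquad\sum_v(2k_v-2+d_v)=2l.
\end{equation}
A graph contributes $1/|\Aut|$ times a sum, over all assignments of one of the variables $z_i,u_i$ to each
half-edge, of the product of the following factors. A vertex of level $0$ gives the corresponding derivative
of $S_0(\bz)+\sum_iy_i\varphi(u_i)$. A vertex of level $k\ge1$ gives that of $S_k(\bz)$. An edge gives the
corresponding entry of
\[
 \Pi=\begin{pmatrix}(\Id-\Lambda\Sigma)^{-1}\Lambda&(\Id-\Lambda\Sigma)^{-1}\\
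 (\Id-\Sigma\Lambda)^{-1}&(\Id-\Sigma\Lambda)^{-1}\Sigma\end{pmatrix},
\]
whose rows and columns are indexed by $(\bz,\bu)$.
\end{lem}

\begin{proof}
Expand $S=\sum\hbar^kS_k$, so that each white vertex receives a level $k$, and give the black vertices level
$0$. A graph now carries $\hbar$ to the power $b(\Gamma)+\sum k_v$.

The power $0$ comes from trees whose levels are all $0$. Let $u_i$ and $\xi_i$ be the generating series for
such trees hanging from an edge of index $i$, with top vertex white and black respectively. Removing the top
vertex gives $u_i=(\partial S_0/\partial y_i)(\by+\boldsymbol\xi)$ and $\xi_i=y_i\varphi'(u_i)$. These are the
stated equations, with $\bz=\by+\boldsymbol\xi$. Trees rooted at a white vertex, a black vertex and an edge
have series $S_0(\bz)$, $\sum y_i\varphi(u_i)$ and $\sum u_i\xi_i$. A tree has one more vertex than it has
edges, and the first formula follows.

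In any other graph, repeatedly delete leaves of level $0$ to reach a unique core. By Taylor's theorem,
reattaching trees in all ways moves the point at which the vertex weights are evaluated from $(\by,0)$ to
$(\bz,\bu)$. The cores carrying $\hbar^1$ are a single vertex of level $1$ and the even cycles with all levels
$0$. These cycles contribute $\sum_{j\ge1}\tr\bigl((\Lambda\Sigma)^j\bigr)/2j$, which gives the second formula.

In the remaining cores, suppress the vertices of level $0$ and degree $2$. The suppressed chains alternate
between $\Lambda$ and $\Sigma$, and they sum to the entries of $\Pi$. The graphs that result are those
in~\eqref{eq:stable}.
\end{proof}

\section{Minimal Transitive Factorizations}\label{sec:planar}

We now find a transform of $Z_E$ that is multiplicative in $E$. Its leading term in $\hbar$ will give
Theorems~\ref{thm:ineq} and~\ref{thm:ord}.

\subsection{Eigenvalues of a Family}

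Write $U$ and $\cL$ for $U_\varphi$ and $\cL_\varphi$ with $\varphi(u)=\log(1+u)-u$. In one variable, $U$
sends $e^{sx}$ to $(1+\hbar s)^{y/\hbar}$. Thus it acts in each variable by
\begin{equation}\label{eq:falling}
 x^k\longmapsto y(y-\hbar)\cdots\bigl(y-(k-1)\hbar\bigr).
\end{equation}
The operator with $\varphi(u)=e^u-1-u$ sends $e^{sy}$ to $\exp(x(e^{\hbar s}-1)/\hbar)$, so it inverts $U$ on
polynomials. Differential operators are determined by their action on polynomials. Hence this second choice
of $\varphi$ gives $U^{-1}$ and, by~\eqref{eq:UL}, also $\cL^{-1}$.

For $\cL$, the first formula of Lemma~\ref{lem:prune} is a Legendre transform:
\begin{equation}\label{eq:legendre}
 (\cL S)_0(\by)=S_0(\bz)+\sum_i\Bigl(z_i-y_i+y_i\log\frac{y_i}{z_i}\Bigr),\qquad
 y_i=z_i\Bigl(1+\frac{\partial S_0}{\partial z_i}(\bz)\Bigr).
\end{equation}
The second equation says that the right side of the first is stationary in $\bz$. Therefore
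\begin{equation}\label{eq:gradient}
 \frac{\partial}{\partial y_i}(\cL S)_0=\log\frac{y_i}{z_i}.
\end{equation}

For a partition $\lambda$ of $n$, let $E(\lambda)$ be the scalar by which $E_n$ acts on the corresponding
irreducible representation. If $\lambda$ has at most $N$ parts, let $\bh(\lambda)=(\lambda_i+N-i)_{i\in[N]}$.
The next lemma is a form of the passage from Schur functions to shifted Schur functions~\cite{oo}.

\begin{lem}\label{lem:eigen}
Let $E$ be a family and let $f\in\Q[\by,\hbar^{\pm1}][[\bq]]$ be symmetric in $y_1,\ldots,y_N$. Then
\begin{equation}\label{eq:eigen}
 \Delta\,e^{-p_1/\hbar}Z_E=U^{-1}(\Delta f)
\end{equation}
if and only if $f(\hbar\,\bh(\lambda))=E(\lambda)$ for all $\lambda$ with at most $N$ parts. If $E$ is
admissible, there is a unique such $f$, which we denote by $\widehat E$.
\end{lem}

\begin{proof}
We use three classical formulas~\cite[Chapter I]{macdonald}, in which $\bh=\bh(\lambda)$:
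\[
 p_\pi=\sum_\lambda\chi^\lambda(\pi)s_\lambda,\qquad \Delta\,s_\lambda=\det(x_i^{h_j}),\qquad
 \frac{\chi^\lambda(1)}{n!}=\frac{\Delta(\bh)}{\bh!}.
\]
Since $|\bh|=n+\binom N2$, they give
\[
 \Delta\,Z_E=\sum_{\bh}\Delta(\hbar\bh)\,E(\lambda)\,\frac{(\bx/\hbar)^{\bh}}{\bh!}.
\]
Here $\bh$ runs over all vectors of distinct nonnegative integers, and $\bh(\lambda)$ is the decreasing
rearrangement of $\bh$. On the other hand, \eqref{eq:falling} shows that every polynomial $R$ satisfies
\[
 e^{p_1/\hbar}R(\bx)=\sum_{\bh\ge0}(UR)(\hbar\bh)\,\frac{(\bx/\hbar)^{\bh}}{\bh!}.
\]
Take $R=U^{-1}(\Delta f)$ and compare coefficients to get the equivalence.

If $E$ is admissible, the left side of~\eqref{eq:eigen} is an antisymmetric element of
$\Q[\bx,\hbar^{\pm1}][[\bq]]$. So is its image under $U$, which is therefore $\Delta$ times a symmetric
element.
\end{proof}

\subsection{Products of Families}

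Let $E^1,\ldots,E^s$ be admissible families with planar series $F^a_m$, and let $\beta_1,\ldots,\beta_s$ be
nonzero integers with sum $1$. The condition on the sum costs nothing, since $\mathbf 1$ may be included with
any exponent. Fix $m\ge1$, take variables $\bz^a=(z^a_1,\ldots,z^a_m)$ for $a\in[s]$, and put
\[
 G^a=\sum_iF^a_1(z^a_i)+\sum_{|I|\ge2}\theta_I\,F^a_{|I|}(\bz^a_I)
 +\sum_{i<j}\theta_{ij}\log\frac{z^a_i-z^a_j}{x_i-x_j}.
\]
Let $G$ be the restriction of $\sum_a\beta_aG^a$ to the locus
\begin{equation}\label{eq:constraint}
 \prod_a(z_i^a)^{\beta_a}=x_i\qquad(i\in[m]).
\end{equation}
We regard $\bq$ and $\bth$ as parameters, with base point $z_i^a=x_i$.

To see that $\crit G$ is defined, write $z^a_i=x_i\exp(\omega^a_i)$, so that $\sum_a\beta_a\omega_i^a=0$. When
the parameters vanish, $G=\sum_ix_i\bigl(1+\frac12\sum_a\beta_a(\omega^a_i)^2+\cdots\bigr)$. The form
$\sum_a\beta_a(\omega^a)^2$ is nondegenerate. It remains so on the hyperplane $\sum_a\beta_a\omega^a=0$, which
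is the orthogonal complement of the vector $(1,\ldots,1)$ of norm $1$.

\begin{thm}\label{thm:product}
The family $E=\prod_a(E^a)^{\beta_a}$ is admissible, and its planar series are
\[
 F_m=\sum_T[\bth^T]\crit G,
\]
where $T$ runs over the hypertrees on $[m]$.
\end{thm}

\begin{proof}
Take $N=m$, and define potentials
\begin{align*}
 S^a&=\sum_i\bigl(\hbar M^a_1(x_i)-x_i\bigr)+\sum_{|I|\ge2}\theta_I\,\hbar^{2-|I|}M^a_{|I|}(\bx_I)
 +\sum_{i<j}\theta_{ij}\log(x_i-x_j),\\
 S&=\cL^{-1}\Bigl(\sum_a\beta_a\,\cL S^a\Bigr).
\end{align*}
Let a bar denote the substitution $\theta_I=\hbar^{|I|-1}$ for all $I$. By~\eqref{eq:M},
$\exp(\overline{S^a}/\hbar)=\Delta e^{-p_1/\hbar}Z_{E^a}$. By (L1), \eqref{eq:UL} and Lemma~\ref{lem:eigen},
it follows that $\exp(\overline{\cL S^a}/\hbar)=\Delta\widehat{E^a}$. Since $\sum\beta_a=1$, we get
\[
 \exp(\overline S/\hbar)=U^{-1}(\Delta f),\qquad f=\prod_a\bigl(\widehat{E^a}\bigr)^{\beta_a}.
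\]
Each $\widehat{E^a}$ equals $1$ at $\bq=0$, so $f\in\Q[\by,\hbar^{\pm1}][[\bq]]$. Eigenvalues multiply, so
$f(\hbar\,\bh(\lambda))=E(\lambda)$. Lemma~\ref{lem:eigen} now shows that $e^{-p_1/\hbar}Z_E$ lies in
$\Q[\bx,\hbar^{\pm1}][[\bq]]$, and that
\begin{equation}\label{eq:Sbar}
 \overline S=\hbar\log\Delta-p_1+\hbar\log Z_E.
\end{equation}

We next isolate $M_m$. The construction can be carried out with the variables $\bx_J$ alone, for any nonempty
$J\subseteq[m]$; call the result $S[J]$. Let $S^c[J]$ consist of the terms of $S[J]$ whose monomial in $\bth$,
read as a multiset of edges, connects $J$. For $|J|=1$ this means all terms. Given any monomial in $\bth$, set
to zero the $\theta_I$ that do not occur in it. By (L1) and (L2), $S[J]$ then splits into the sum of the
$S[J']$ over the connected components $J'$ of the monomial, isolated vertices included. Hence
\[
 S[J]=\sum_{\emptyset\ne J'\subseteq J}S^c[J'].
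\]
Equation~\eqref{eq:Sbar} holds for each $J$. Comparing with~\eqref{eq:M} and inducting on $|J|$, we find for
$J=[m]$ that
\[
 \overline{S^c[J]}=\hbar M_m-\delta_{m,1}\,x_1+\delta_{m,2}\,\hbar\log(x_1-x_2).
\]
A monomial that connects $[m]$ becomes $\hbar^k$ with $k\ge m-1$, and equality holds only for hypertrees.
Thus $M_m=O(\hbar^{m-2})$, so $E$ is admissible, and
\begin{equation}\label{eq:Fm}
 F_m=\sum_T[\bth^T]\Bigl(S_0+\sum_ix_i-\sum_{i<j}\theta_{ij}\log(x_i-x_j)\Bigr).
\end{equation}

It remains to identify the bracket with $\crit G$. Apply~\eqref{eq:legendre} to $S$ and to each $S^a$ at the
same $\by$, and call the resulting points $\bx$ and $\bz^a$. The change of variables from $\by$ to $\bx$ is
invertible, as it is the identity when the parameters vanish. We have
$(\cL S)_0=\sum_a\beta_a(\cL S^a)_0$. Equating gradients by~\eqref{eq:gradient}
gives~\eqref{eq:constraint}. Equating values then gives
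\[
 S_0(\bx)+\sum_ix_i=\sum_a\beta_a\Bigl(S^a_0(\bz^a)+\sum_iz^a_i\Bigr).
\]
So the bracket in~\eqref{eq:Fm} is the value of $G$ at $(\bz^1,\ldots,\bz^s)$. Finally, the second equation
of~\eqref{eq:legendre} says that $\partial G^a/\partial\omega_i^a=y_i$ for every $a$. Hence
$dG=\sum_iy_i\sum_a\beta_a\,d\omega^a_i=0$ on the locus~\eqref{eq:constraint}, and this point is the critical
point.
\end{proof}

Multiplication of families corresponds to the convolution of multiplicative functions on partitioned
permutations~\cite{cmss}. For $m=1$, Theorem~\ref{thm:product} is the multiplicativity of the Fourier
transform of Nica and Speicher~\cite{ns}. Products at second order are the subject of recent work of
Arizmendi, Lionni and Sigarreta~\cite{als}. For all $m$, Borot, Charbonnier, Garcia-Failde, Leid and
Shadrin~\cite{bcgls} gave tree formulas for convolution with the zeta and M\"obius functions, and
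Hock~\cite{hock} related such formulas to Laplace transforms.

\subsection{Factorizations of Permutations with $m$ Cycles}

\noindent\textbf{Proof of Theorem~\ref{thm:ineq}:}
Write $\Ein=\mathbf 1^2\cdot C[-\bq]^{-1}$ and apply Theorem~\ref{thm:product} with
$(\beta_1,\beta_2)=(2,-1)$. The locus~\eqref{eq:constraint} is parametrized by taking $x_iw_i$ as the
variables of the first family and $x_iw_i^2$ as those of the second. By Example~\ref{ex:basic},
\[
 G=\sum_iA_i+\sum_{i<j}\theta_{ij}B_{ij},\qquad A_i=2x_iw_i-x_iw_i^2+V(x_iw_i^2),
\]
with $B_{ij}$ as in the statement. Only edges of size two occur, so only trees contribute. We have
\[
 \partial_iA_i=2x_i\bigl(1-w_i+w_iQ(x_iw_i^2)\bigr),\qquad \partial_i^2A_i=-2x_iP(x_iw_i^2).
\]
By~\eqref{eq:tw}, the critical point at $\bth=0$ is $w_i=\tilde w(x_i)$. Apply Lemma~\ref{lem:tree} at this
point, and then Lemma~\ref{lem:family}. \qed

\medskip

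The ordered case is a limit in which the number of factors grows, much as Hurwitz's formula is obtained from
the count of constellations in~\cite{bms}.

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:ord}:}
As the integer $\beta$ tends to infinity, $\mathbf 1^{1-\beta}\cdot C[\bq/\beta]^\beta$ tends coefficientwise
to $\Eor$. The planar series converge too, because their coefficient of $\bq^{\bi}$ is a polynomial of degree
$\sum(k-1)i_k-m+2$, independent of $\beta$. Parametrize~\eqref{eq:constraint} by taking $w_i$ as the variables
of the first family and $v_i=w_i(x_i/w_i)^{1/\beta}$ as those of the second. Theorem~\ref{thm:product} and
Lemma~\ref{lem:tree} express the planar series as $\sum_T\wt(T)$, with
\[
 A_i=w_i+\beta(v_i-w_i)+V(v_i),\qquad
 B_{ij}=\log\frac{w_i-w_j}{x_i-x_j}+\beta\log\frac{v_i-v_j}{w_i-w_j}.
\]
As $\beta\to\infty$, the Taylor coefficients of $B_{ij}$ at $\mathbf w=\bx$ converge to those of the stated
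$B_{ij}$. Those of $A_i$ converge to those of $w_i+w_i\log(x_i/w_i)+V(w_i)$.

Each coefficient in $\bq$ of an evaluated weight is a polynomial in finitely many of these Taylor
coefficients and in the reciprocal of $\partial_i^2A_i|_{w_i=x_i,\,\bq=0}=-(1-1/\beta)/x_i$. So we may pass to
the limit. In the limit, $\partial_iA_i=\log(x_i/w_i)+Q(w_i)$. This vanishes at $w(x_i)$ by~\eqref{eq:w}, and
$-1/\partial_i^2A_i$ is the stated $\rho_i$. \qed

\subsection{Further Results}\label{ssec:further}

Irving~\cite{irving} closes by asking about the equivalence under which any two adjacent commuting factors may
be exchanged, disjoint or not. For cycle factors, the answer only requires passing from trees to hypertrees.

\begin{cor}
Define a series as in~\eqref{eq:tPsi}, with $g=0$ and $m\ge2$, but using this coarser equivalence. It equals
$\sum_T\wt(T)|_{w_i=\tilde w(x_i)}$, summed over all hypertrees on $[m]$. Here $\rho_i$ and $B_{ij}$ are as in
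Theorem~\ref{thm:ineq}, and
\[
 B_I=-\frac{(k-1)!}{2}\,q_k^2\prod_{i\in I}x_iw_i^2\qquad\text{for }|I|=k\ge3.
\]
\end{cor}

\begin{proof}
As in Lemma~\ref{lem:family}, we want the planar series of $D^{-1}$, where $D_n$ is the signed weighted sum of
the products of all sets of pairwise commuting cycles. The exponential formula and~\eqref{eq:genus} show that
$D$ is admissible, and that its planar series count, with signs, the transitive sets of genus $0$.

Commuting cycles have equal or disjoint supports. So a transitive set in $\Sym{k}$, with $k\ge2$, consists of
$j\ge1$ full cycles. If their product has $m$ cycles, genus $0$ means $j(k-1)=k+m-2$. Since $m\le k$, either
$j=m=1$, or $j=2$ and $m=k$. In the latter case the set is $\{\sigma,\sigma^{-1}\}$ with $k\ge3$, and there
are $(k-1)!/2$ such sets. Hence $D$ has planar series $F_1=x-V(x)$, $F_2=0$, and
$F_k=\frac12(k-1)!\,q_k^2\,x_1\cdots x_k$ for $k\ge3$. Now repeat the proof of Theorem~\ref{thm:ineq} with $D$
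in place of $C[-\bq]$.
\end{proof}

Theorem~\ref{thm:product} holds with any set of indeterminates in the role of $\bq$. Applied to
$\mathbf 1^{1-s}\,C[\bt^1]\cdots C[\bt^s]$, it counts minimal transitive factorizations of a permutation with
$m$ cycles into $s$ factors of arbitrary prescribed types. The case $m=1$ is the problem solved by Goulden
and Jackson in~\cite{cacti}. Applied to $\mathbf 1\cdot C[\bt]\,C[-\bq]^{-1}$, it counts inequivalent
factorizations with one additional factor of arbitrary type held in a fixed position. These were counted
in~\cite{irving} for $m=1$.

\section{Factorizations of Higher Genus}\label{sec:higher}

We now keep all powers of $\hbar$; the parameters $\bth$ are no longer needed. For an admissible family $E$,
Lemma~\ref{lem:eigen} and~\eqref{eq:UL} show that $S^*=\hbar\log(\Delta\widehat E)$ is a potential, and that
\begin{equation}\label{eq:master}
 \hbar\log\Delta-p_1+\hbar\log Z_E=\cL^{-1}S^*.
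\end{equation}

\subsection{A Finite Formula in Every Genus}

Apply~\eqref{eq:master} to $C[-\bq]$, whose eigenvalues are reciprocal to those of $\Ein$. We find that for
$E=\Ein$,
\begin{equation}\label{eq:Sstar}
 S^*=2\hbar\log\Delta-\cL\Bigl(\hbar\log\Delta-\sum_iV(x_i)\Bigr).
\end{equation}
By Lemma~\ref{lem:prune}, each coefficient of $\hbar$ in~\eqref{eq:Sstar} and~\eqref{eq:master} is a finite
expression. Together with~\eqref{eq:M} and~\eqref{eq:invert}, these equations form the finite formula for
$\tPsi_{g,m}$ mentioned in the introduction. The following proof computes its ingredients.

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:genus}:}
First apply Lemma~\ref{lem:prune} to the transform in~\eqref{eq:Sstar}. Here $u_i=-Q(z_i)$ and $y_i=Y(z_i)$.
The matrices $\Lambda$ and $\Sigma$ are diagonal, and for $d\ge2$,
\[
 y_i\varphi^{(d)}(u_i)=\frac{(-1)^{d-1}(d-1)!\,z_i}{(1-Q(z_i))^{d-1}},\qquad
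 \Sigma_{ii}=-Q'(z_i),\qquad 1-\Lambda_{ii}\Sigma_{ii}=\frac{Y'(z_i)}{1-Q(z_i)}.
\]
Let $\cR'_N$ be defined like $\cR_N$, but without inverting the $P(z_i)$. It is closed under
$\partial/\partial y_i=Y'(z_i)^{-1}\partial/\partial z_i$. The lemma and~\eqref{eq:gradient} give
\[
 \frac{\partial S_0^*}{\partial y_i}=-\log(1-Q(z_i)),\qquad
 S_1^*=\log\frac{\Delta(\by)^2}{\Delta(\bz)}+\frac12\sum_i\log\frac{Y'(z_i)}{1-Q(z_i)},
\]
and $S_k^*\in\cR'_N$ for $k\ge2$. So every derivative of order $d$ of $S_k^*$ lies in $\cR'_N$ whenever
$2k-2+d>0$.

Next apply the lemma to $\cL^{-1}S^*$ at the point $\bx$, writing $(\by,\bu)$ for the solution of its
equations. These read $y_i=x_ie^{u_i}$ and $u_i=-\log(1-Q(z_i))$, where still $y_i=Y(z_i)$. Hence
$x_i=X(z_i)$. This time, for $d\ge2$,
\[
 x_i\varphi^{(d)}(u_i)=y_i,\qquad \Sigma_{ii}=\frac{Q'(z_i)}{(1-Q(z_i))Y'(z_i)},\qquad
 1-\Lambda_{ii}\Sigma_{ii}=\frac{P(z_i)}{Y'(z_i)}.
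\]
All vertex and edge factors thus lie in $\cR_N$. By~\eqref{eq:master}, so does $[\hbar^l]\log Z_{\Ein}$ for
$l\ge1$. By~\eqref{eq:M}, so does $[\hbar^l]M_N$.

To use~\eqref{eq:invert} we must set variables equal. Substitute $z_N=z_i+\varepsilon$ and expand in
$\varepsilon$. Every generator of $\cR_N$ becomes an element of $\cR_{N-1}((\varepsilon))$, because
$Y(z_i+\varepsilon)-Y(z_i)=\varepsilon\,(Y'(z_i)+O(\varepsilon))$. Now $[\hbar^l]M_N$ also lies in
$\Q[\bz][[\bq]]$. So its value at $z_N=z_i$ is the constant term of this expansion, and lies in $\cR_{N-1}$.
Repeating the argument puts every term of~\eqref{eq:invert} in $\cR_m$. \qed

\subsection{Transpositions and Long Cycles}

From now on $q_k=0$ for $k\ge3$. We shall compare the dominant singularities of $\tPsi_{g,m}$ and
$\Psi_{g,m}$. The fact that intersection numbers govern the asymptotics of the latter was exploited by
Okounkov and Pandharipande~\cite{op}. For either family, write
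\[
 S^*=\hbar\log\Delta+\sum_iW(y_i)+\sum_{k\ge1}\hbar^kR_k(\by).
\]
In the expansion of $\cL^{-1}S^*$ we then have $\log x_i=\xi(y_i)$, where $\xi(y)=\log y-W'(y)$.

Consider $\Ein$ first. For $k,l\ge1$ we have shown that $\partial R_k/\partial y_i\in\cR'_N$ and
$[\hbar^l]\log Z\in\cR_N$. Both also lie in $\Q[\bz][[q_2]]$, so the factors $z_i$ and $z_i-z_j$ cancel from
their denominators. Now set $q_2=1$. The denominators of the $\partial R_k/\partial y_i$ are products of
\begin{equation}\label{eq:denoms}
 1-z_i,\qquad 1-2z_i,\qquad 1-z_i-z_j.
\end{equation}
Those of $[\hbar^l]\log Z$ and $\tPsi_{g,m}$ may also contain the factors $1-3z_i$. We have $x=z(1-z)^2$ and
$y=z(1-z)$. Thus $y$ is a local coordinate at $z=\frac13$, where it takes the value $y_c=\frac29$, and
\[
 \xi'(y_c)=0,\qquad \kappa:=-\xi''(y_c)=\tfrac{243}{2}.
\]

For $\Eor$, the element $\mathcal K_2$ acts on the representation $\lambda$ by the sum of the contents of
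$\lambda$. This sum is $\frac12\sum h_i^2-(N-\frac12)\sum h_i$ plus a constant depending on $N$. So, again at
$q_2=1$, we have $W=y^2/2$ and the $R_k$ are polynomials. Thus $x=ye^{-y}$, and the corresponding constants
are $y_c=1$ and $\kappa=1$. By the same cancellation, $[\hbar^l]\log Z$ is rational in $\by$ with denominator
a product of factors $1-y_i$.

In both cases, then, the derivatives of the $R_k$ are analytic at $(y_c,\ldots,y_c)$. Near this point
$[\hbar^l]\log Z$ is an analytic function divided by a monomial in the $y_c-y_i$. It therefore expands into
homogeneous Laurent polynomials in the $y_c-y_i$, and so do $\tPsi_{g,m}$ and $\Psi_{g,m}$.

\begin{lem}\label{lem:singular}
Let $l=2g-2+m\ge1$. The expansion of $\tPsi_{g,m}$ has no terms of degree below $-3l$. Its part of degree
$-3l$ is $\kappa^{-l}K_{g,m}(y_c-y_1,\ldots,y_c-y_m)$, where
\[
 K_{g,m}(\boldsymbol\zeta)=\sum_{|d|=3g-3+m}\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g
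 \prod_{i=1}^m\frac{(2d_i-1)!!}{\zeta_i^{2d_i+1}}.
\]
\end{lem}

\begin{proof}
We treat the two families together. Put $y_i=y_c-\varepsilon\zeta_i$, with the $\zeta_i$ distinct and nonzero,
and let $\varepsilon\to0$ in the graph sum for $[\hbar^l]\log Z=(\cL^{-1}S^*)_{l+1}$. We have
$\Lambda_{ii}=y_i$ and $\Sigma_{ii}=W''(y_i)$, so
\[
 1-\Lambda_{ii}\Sigma_{ii}=y_i\,\xi'(y_i)=y_c\,\kappa\,\varepsilon\zeta_i+O(\varepsilon^2).
\]
Hence $\Pi$ splits into one $2\times2$ block for each $i$, equal to
$(\kappa\varepsilon\zeta_i)^{-1}\mathbf v\mathbf v^{\mathsf T}+O(1)$ with $\mathbf v=(1,1/y_c)^{\mathsf T}$.

Charge $\varepsilon^{-1/2}$ to each half-edge, and split each vertex of level $1$ according to
$S_1^*=\log\Delta+R_1$. A vertex of degree $d$ carrying $\log\Delta$ then costs $\varepsilon^{-3d/2}$. Any
other vertex of degree $d$ costs $O(\varepsilon^{-d/2})$. In all cases the order of the pole is at most
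$\frac32(2k-2+d)$, where $k$ is the level. Equality is possible only for the vertices carrying $\log\Delta$
and for the cubic vertices of level $0$. By~\eqref{eq:stable}, every graph is therefore
$O(\varepsilon^{-3l})$, and only graphs built from these two kinds of vertex contribute to that order.

A cubic vertex of level $0$, contracted with three copies of $\mathbf v$, tends to
\[
 W'''(y_c)+y_c\cdot y_c^{-3}=-\xi''(y_c)=\kappa.
\]
In a contributing graph, \eqref{eq:stable} says that the number of edges exceeds the number of cubic vertices
of level $0$ by $l$. So the part of degree $-3l$ of $[\hbar^l]\log Z$ is $\kappa^{-l}$ times a function of the
$y_c-y_i$ that is the same for both families, and there are no terms of lower degree. Equations~\eqref{eq:M}
and~\eqref{eq:invert} transfer this statement to $\tPsi_{g,m}$ and $\Psi_{g,m}$.

It remains to identify the common function, which we do from the ordered case. The ELSV formula~\cite{elsv}
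states that a permutation of type $\alpha$ has
\[
 (n+l)!\,\prod_{i=1}^m\frac{\alpha_i^{\alpha_i+1}}{\alpha_i!}
 \int_{\overline{\mathcal M}_{g,m}}\frac{1-\lambda_1+\cdots+(-1)^g\lambda_g}{\prod_i(1-\alpha_i\psi_i)}
\]
transitive genus $g$ factorizations into transpositions. The integral is a polynomial in $\alpha$ whose part
of top degree is $\sum\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g\alpha^d$. With $x=ye^{-y}$,
\[
 \sum_{k\ge1}\frac{k^{k+d}}{k!}x^k=\Bigl(\frac{y}{1-y}\frac{d}{dy}\Bigr)^d\frac{y}{1-y}
 =\frac{(2d-1)!!}{(1-y)^{2d+1}}+O\bigl((1-y)^{-2d}\bigr).
\]
So the part of degree $-3l$ of $\Psi_{g,m}$ is $K_{g,m}(1-y_1,\ldots,1-y_m)$, as required.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:asym}:}
Let $x_c=\frac4{27}$, and put
\[
 \sigma_i=\sqrt{2(1-x_i/x_c)}=(1-3z_i)\sqrt{2-\tfrac32z_i}.
\]
This is analytic for $|z_i|<\frac12$, vanishes there only at $z_i=\frac13$, and is asymptotic at that point to
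$\sqrt\kappa\,(y_c-y_i)$. The factors~\eqref{eq:denoms} do not vanish when all $|z_i|<\frac12$. Since
$K_{g,m}$ is homogeneous of degree $-3l$, Lemma~\ref{lem:singular} gives, for a large enough integer $L$,
\begin{equation}\label{eq:split}
 \tPsi_{g,m}=\kappa^{l/2}K_{g,m}(\boldsymbol\sigma)+\frac{f(\bz)}{\prod_i(1-3z_i)^L}.
\end{equation}
Here $f$ is analytic for $|z_i|<\frac12$ and vanishes to order at least $mL-3l+1$ at
$(\frac13,\ldots,\frac13)$.

By the binomial theorem and Stirling's formula,
\[
 [x_i^k]\,\frac{(2d-1)!!}{\sigma_i^{2d+1}}=x_c^{-k}\,\frac{k^d}{\sqrt{2\pi k}}\,\bigl(1+O(1/k)\bigr).
\]
Since $\tH^g_\alpha=\alpha_1\cdots\alpha_m[\bx^\alpha]\tPsi_{g,m}$, the first term of~\eqref{eq:split} gives
the stated main term, within the stated error.

The coefficient of $\bx^\alpha$ in the second term is
\[
 \frac{1}{(2\pi\mathrm i)^m}\oint\cdots\oint\frac{f(\bz)}{\prod_j(1-3z_j)^L}
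 \prod_j\frac{(1-z_j)(1-3z_j)}{X(z_j)^{\alpha_j+1}}\,dz_j.
\]
Integrate over $z_j=\varrho\exp(\mathrm is_j/\sqrt n)$, where $\varrho=\frac13-n^{-1/2}$ and
$|s_j|\le\pi\sqrt n$. On this torus,
\[
 3n^{-1/2}\le|1-3z_j|\le(3+|s_j|)\,n^{-1/2},\qquad
 |X(z_j)|=\varrho\,|1-z_j|^2\ge X(\varrho)\,e^{cs_j^2/n}
\]
for a constant $c>0$. Also $X(\varrho)=x_c(1-O(1/n))$. As $\alpha_j\ge\delta n$, the integrand in the
variables $s_j$ is bounded by $x_c^{-n}\,n^{(3l-1)/2-m}\exp(-c\delta\sum s_j^2)$ times a fixed polynomial in
the $|s_j|$. The coefficient is therefore $O(x_c^{-n}n^{(3l-1)/2-m})$. Multiplying by
$\alpha_1\cdots\alpha_m$ gives $O(x_c^{-n}n^{(3l-1)/2})$. This is the stated error, because
$\frac32l=(3g-3+m)+\frac m2$. \qed

\subsection{Further Questions}

Our proofs are algebraic. The trees of Theorem~\ref{thm:ineq} have the cycles of the target permutation as
their vertices, but their weights have poles and so do not individually count factorizations. We do not know
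a decomposition of the polymaps of~\cite{irving} that explains the formula. Also, Theorem~\ref{thm:asym}
identifies only the leading term of $\tH^g_\alpha$ with an integral over $\overline{\mathcal M}_{g,m}$. We have
not found an exact analogue of the ELSV formula for inequivalent factorizations.

\end{document}
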